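\documentclass[letterpaper, 11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cv}{cv}
\DeclareMathOperator{\Nm}{Nm}

\newcommand{\hberk}{\mathbf{H}^1}
\newcommand{\pberk}{\mathbf{P}^1}
\newcommand{\zetaG}{\zeta_{\mathrm{G}}}
\newcommand{\vv}{\vec{v}}
\newcommand{\vw}{\vec{w}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mub}{\overline{\mu}}
\newcommand{\Lmin}{L_{\min}}

\title{Optimal Lower Bounds for non-Archimedean Lyapunov Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

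\begin{abstract}
Over a non-Archimedean field of characteristic $0$ and residue characteristic $p$, the Lyapunov exponent of a rational map of degree $d\geq 2$ is known to be at least $-\lfloor\log_p d\rfloor$. We improve this to $-\frac1d\sum_j ja_jp^j$, where $d=\sum_j a_jp^j$ is the expansion of $d$ in base $p$, and we show that the new bound is attained whenever $d\not\equiv 1 \pmod p$. When $d\equiv 1\pmod p$, the infimum of the Lyapunov exponent is strictly larger, and it exceeds the bound by $d^{-N+O(1)}$ for an explicit number $N$ depending on the digits of $d$. We also describe the maps for which equality holds.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $0$, complete for a non-Archimedean absolute value $|\cdot|_v$, whose residue field has characteristic $p>0$. We scale the absolute value so that $|p|_v=1/p$ and write $\log_v$ for the logarithm in base $p$. Thus $\log_v|m|_v=-\ord_p(m)$ for every nonzero integer $m$.

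A rational map $\phi\in K(z)$ of degree $d\geq 2$ acts on the Berkovich projective line $\pberk$, where it has an equilibrium measure $\mu_\phi$. Its Lyapunov exponent is
$$L(\phi)=\int_{\pberk}\log_v[\phi^\#]_x\,d\mu_\phi(x)\ ,$$
where $\phi^\#$ is the spherical derivative. Over $\CC$ the analogous quantity is at least $\frac12\log d$, with equality exactly for Latt\`es maps \cite{Zd}. Over $K$ it can be negative, and the purpose of this article is to determine
$$\Lmin(d):=\inf\{L(\phi)\ :\ \phi\in K(z),\ \deg\phi=d\}\ .$$

Write $d=\sum_{j=0}^{\ell}a_jp^j$ with $0\leq a_j<p$ and $a_\ell\neq0$, and let $\kappa=\min_{1\leq m\leq d}\log_v|m|_v=-\ell$. Jacobs (\cite{Ja} Theorem 1) proved that
$$L(\phi)\geq\kappa-(d+1)\inf_{\gamma\in\PGL_2(K)}\log_v\mathcal{L}_{\gamma^{-1}\circ\phi\circ\gamma}\ ,$$
where $\mathcal{L}$ denotes the spherical Lipschitz constant. He removed the last term under a hypothesis on the Julia set, and he observed that $z^d$ has exponent $\kappa$ when $d=a_\ell p^\ell$. Nie \cite{Nie} studied more general invariant measures for polynomials. Favre and Rivera-Letelier (\cite{FRL25} Corollaire 3.7) then obtained the bound $\kappa$ for every rational map and every ergodic measure not carried by an attracting cycle; see \cite{RL} for the case of cycles. In particular $L(\phi)\geq\kappa$ always holds, and to our knowledge this is the best bound in the literature. (In residue characteristic $0$ their bound reads $L(\phi)\geq 0$ and is sharp, which is why we assume $p>0$.)

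Our main theorem replaces $-\kappa$ with a weighted average of the positions of the digits of $d$:
$$\beta(d):=\frac1d\sum_{j=0}^{\ell}j\,a_jp^j\ .$$

\begin{thm}\label{thm:main}
Every $\phi\in K(z)$ of degree $d\geq2$ satisfies
$$L(\phi)\geq-\beta(d)\ .$$
If $d\not\equiv1\pmod p$, then equality holds for some $\phi\in\QQ(z)$ of degree $d$, so that $\Lmin(d)=-\beta(d)$.
\end{thm}

We have $-\beta(d)>\kappa$ unless $d=a_\ell p^\ell$, so the bound $\kappa$ is sharp only in the degrees noted by Jacobs. For example, if $p=2$ and $d=6$, then $\kappa=-2$ and $\Lmin(6)=-5/3$; the minimum is attained by $2^{10}(z^4+z^{-2})$.

One might expect $\Lmin(d)=-\beta(d)$ in all degrees. This fails for every $d\equiv1\pmod p$, and we can say by how much. For such $d\geq 2$, define $N=N(d)$ by
$$\frac1N=\sum_{j\geq1,\ a_j\neq0}\frac1{a_jp^j}\ .$$
If $q$ is the smallest of the denominators in this sum, then the other terms add up to less than $1/q$, so $q/2<N\leq q$. In particular $1<N\leq d-1$.

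\begin{thm}\label{thm:gap}
Suppose that $d\geq2$ and $d\equiv1\pmod p$. Then
$$d^{-N-20}\ \leq\ \Lmin(d)+\beta(d)\ \leq\ \min\left(d^{-N+5},\ \frac{24}{d}\right)\ .$$
\end{thm}

For instance, if $d=p^\ell+1$ then $\Lmin(d)=-\ell\,(1-\frac1d)+d^{-d+O(1)}$. We do not determine the exact value of $\Lmin(d)$ when $d\equiv 1\pmod p$, and the constants in Theorem~\ref{thm:gap} have not been optimized.

Finally, we describe the extremal maps. Call a partition $d=m_1+\dots+m_k$ \emph{digital} if, for every $j$, the parts with $\ord_p(m_i)=j$ add up to $a_jp^j$. Following \cite{FRL25}, a map is \emph{affine Bernoulli} if there is a segment $I\subseteq\hberk=\pberk\setminus\PP^1(K)$ whose preimage is a union of $k\geq2$ subsegments of $I$ with disjoint interiors, each mapped affinely onto $I$ with some dilation factor $m_i\geq2$.

\begin{thm}\label{thm:extremal}
Let $\phi\in K(z)$ have degree $d\geq p$, and suppose that $L(\phi)=-\beta(d)$. Then either $\phi$ has potential good reduction and $d=a_\ell p^\ell$, or $\phi$ is affine Bernoulli and its dilation factors form a digital partition of $d$. Conversely, every digital partition with $k\geq 2$ and $\sum 1/m_i<1$ arises in this way.
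\end{thm}

\subsection{Outline}
Section~\ref{sect:BGN} fixes notation and states the results we use. In Section~\ref{sect:different} we study the different of $\phi$, which measures wild ramification at a point. Earlier bounds on $L(\phi)$ estimate it one point at a time. We instead sum it over a fibre, where the multiplicities must add up to $d$, and this produces $\beta(d)$. Section~\ref{sect:proofs} contains the proofs of the theorems. The inequality in Theorem~\ref{thm:main} follows quickly from the fibrewise estimate and a telescoped form of Jacobs's argument, and most of the work concerns its optimality. The upper bounds on $\Lmin(d)$ come from maps of the kind introduced in \cite{FRL10} Section 5.2. The lower bound in Theorem~\ref{thm:gap} is a quantitative rigidity argument, in the spirit of \cite{FRL25} Th\'eor\`eme A: a nearly extremal map must have a long piece of a backward orbit close to a segment, and an inverse branch of degree $1$ then leaves too little room on that segment for the other branches.

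\section{Background and Notation}\label{sect:BGN}

\subsection{The Berkovich Projective Line}
We use the notation of \cite{BR} and \cite{Ja}. The seminorm attached to $x\in\pberk$ is $[\cdot]_x$, the point attached to the disc $D(a,r)$ is $\zeta_{a,r}$, and $\zetaG=\zeta_{0,1}$. We write $\diam$ for the diameter relative to $\infty$, and $\rho$ for the path metric on the tree $\hberk$, normalized so that $\log_v\diam$ has slope $\pm1$ in every direction. Interior points of segments have type II or III.

For $x$ of type II or III, each direction $\vv\in T_x$ determines a component $B_{\vv}(x)^-$ of $\pberk\setminus\{x\}$, which we call an \emph{open disc} with boundary $x$. If $g\in K(z)^\times$, the slope of $\log_v[g]$ in the direction $\vv$ is the number of poles minus the number of zeros of $g$ in $B_{\vv}(x)^-$. Hence $\log_v[g]$ is $\deg(g)$-Lipschitz on $\hberk$.

\subsection{Multiplicities and Lifts}\label{sect:mult}
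Let $m_\phi(x)$ and $m_\phi(x,\vv)$ be the multiplicity and the directional multiplicity of $\phi$; see \cite{BR} Section 9.1 for the following facts. The map $\phi$ is $d$-Lipschitz on $\hberk$ and preserves the types of points. Fix $y\in\hberk$ and $\vw\in T_y$, list the pairs $(x_1,\vv_1),\dots,(x_k,\vv_k)$ with $\phi(x_i)=y$ and $\phi_*\vv_i=\vw$, and put $m_i=m_\phi(x_i,\vv_i)$. Then
\begin{equation}\label{eq:multsum}
\sum_{i\,:\,x_i=x}m_i=m_\phi(x)\quad\text{for each }x\in\phi^{-1}(y)\ ,\qquad \sum_{i=1}^k m_i=d\ .
\end{equation}
We call the partition $(m_1,\dots,m_k)$ the \emph{profile} of $\vw$. We will use two properties.

\begin{enumerate}
\item[(M1)] If $[y,y']$ is a sufficiently short segment in the direction $\vw$, then $\phi^{-1}((y,y'])$ is a disjoint union of segments $(x_i,x_i']$ in the directions $\vv_i$. The $i$-th one is mapped bijectively onto $(y,y']$ with distances multiplied by $m_i$, and $m_\phi=m_i$ along it.
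\item[(M2)] If $[y,y']\subseteq\hberk$ is any segment in the direction $\vw$, then for each $i$ there is a segment $[x_i,x']$ in the direction $\vv_i$ that is mapped bijectively onto $[y,y']$. It satisfies $\rho(y,y')/d\leq\rho(x_i,x')\leq\rho(y,y')$.
\end{enumerate}

Property (M2) follows from (M1) by cutting $[y,y']$ into finitely many short pieces and using (\ref{eq:multsum}) to continue the lift from one piece to the next.

The pullback of a point mass is $\phi^*[y]=\sum_{\phi(x)=y}m_\phi(x)[x]$, and it depends continuously on $y$. If $g\in K(z)^\times$ and $\Nm g$ is the rational function $w\mapsto\prod_{\phi(z)=w}g(z)^{m_\phi(z)}$, then by continuity
\begin{equation}\label{eq:norm}
\sum_{\phi(x)=y}m_\phi(x)\log_v[g]_x=\log_v[\Nm g]_y\qquad(y\in\hberk)\ .
\end{equation}

For $B\subseteq\pberk$, let $\cv(B)=\sum(m_\phi(z)-1)$, summed over the $z\in\PP^1(K)$ with $\phi(z)\in B$. This counts the critical values in $B$, and $\cv(\pberk)=2d-2$.

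\subsection{The Equilibrium Measure}\label{sect:measure}
For any $y\in\hberk$, the measures $d^{-n}(\phi^n)^*[y]$ converge weakly to $\mu_\phi$. This measure satisfies $\phi_*\mu_\phi=\mu_\phi$ and $\phi^*\mu_\phi=d\cdot\mu_\phi$, and it gives no mass to any individual point of type I. If it has an atom, then $\phi$ has potential good reduction and $\mu_\phi=[\zeta]$ for a fixed point $\zeta$ with $m_\phi(\zeta)=d$ (\cite{FRL10} Proposition-D\'efinition 3.1 and Th\'eor\`emes A and E).

Put $\nu_n=d^{-n}(\phi^n)^*[\zetaG]$. For every $g\in K(z)^\times$ the function $\log_v[g]$ is $\mu_\phi$-integrable, and by \cite{Ja} Corollary 1 and Proposition 1 we have
\begin{equation}\label{eq:equi}
\int\log_v[g]\,d\nu_n\to\int\log_v[g]\,d\mu_\phi\ ,\qquad L(\phi)=\int\log_v[\phi']\,d\mu_\phi\ .
\end{equation}

The following two results of Favre and Rivera-Letelier (\cite{FRL25} Th\'eor\`emes B(1) and A) are needed only for Theorem~\ref{thm:extremal}.
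\begin{enumerate}
\item[(R1)] If $L(\phi)<0$, then $\mu_\phi(\hberk)=1$.
\item[(R2)] If $\mu_\phi$ has no atom and gives positive mass to a segment of $\hberk$, then $\phi$ is affine Bernoulli.
\end{enumerate}

\section{Properties and Estimates on the Different}\label{sect:different}

\subsection{The Different}
For $x\in\hberk$, let
\begin{equation}\label{eq:defdelta}
\delta(x)=\delta_\phi(x):=\log_v\diam(\phi(x))-\log_v\diam(x)-\log_v[\phi']_x\ .
\end{equation}
This is the additive form of the different function of Cohen, Temkin and Trushin \cite{CTT}. It is denoted $\mathrm{i}_R$ in \cite{FRL25}, and it is closely related to the distortion used in \cite{BIJL} and \cite{Ja}. The next lemma is known (compare \cite{BIJL} Lemma 3.3 and \cite{FRL25} Proposition 3.4); we include the short proof.

\begin{lemma}\label{lem:delta}
\begin{enumerate}
\item[(a)] For $\gamma_1,\gamma_2\in\PGL_2(K)$ we have $\delta_{\gamma_1\circ\phi\circ\gamma_2}=\delta_\phi\circ\gamma_2$.
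\item[(b)] The function $\delta$ is $4d$-Lipschitz on $\hberk$.
\item[(c)] For $x\in\hberk$ and $\vv\in T_x$ we have $0\leq\delta(x)\leq\ord_p m_\phi(x,\vv)$. Consequently $\delta(x)\leq\ord_p m_\phi(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The chain rule gives $\delta_{\phi\circ\psi}=\delta_\phi\circ\psi+\delta_\psi$. The different vanishes for affine maps, and it vanishes for $1/z$ because $\diam(1/x)=\diam(x)/[z]_x^2$. This proves (a). The three terms of (\ref{eq:defdelta}) have Lipschitz constants at most $d$, $1$ and $2d$, which proves (b).

For (c), by (b) and (M1) we may assume that $x$ has type II or III. By (a) we may also assume that $x=\zeta_{0,r}$, that $\phi(x)=\zeta_{0,r'}$, and that $\vv$ and $\phi_*\vv$ both point towards $0$. Let $m=m_\phi(x,\vv)$ and expand $\phi=\sum b_nz^n$ on a thin annulus $r-\epsilon<|z|_v<r$. By (M1), the dominant term is $b_mz^m$, and $\phi(\zeta_{0,t})$ has diameter $|b_m|_vt^m=[\phi]_{\zeta_{0,t}}$ for $t<r$ close to $r$. Therefore $\delta=\log_v[\phi]-\log_v[z\phi']$ at $\zeta_{0,t}$. At this point $[z\phi']=\max_n|nb_n|_vt^n$ lies between $|m|_v[\phi]$ and $[\phi]$. Letting $t\to r$ gives the first claim, and the second follows from (\ref{eq:multsum}).
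\end{proof}

\subsection{Partitions of the Degree}
Let $\sigma=\sum_ja_j$ be the sum of the digits of $d$.

\begin{lemma}\label{lem:partition}
For a partition $d=m_1+\dots+m_k$, the number $d\beta(d)-\sum_im_i\ord_p(m_i)$ is zero if the partition is digital, and is at least $p$ otherwise. A digital partition has at most $\sigma$ parts. If $d\equiv1\pmod p$, then a digital partition has exactly one part equal to $1$; its other parts are divisible by $p$, and their reciprocals add up to at least $1/N$.
\end{lemma}

\begin{proof}
Let $S_j$ be the sum of the parts divisible by $p^j$. It is a multiple of $p^j$ not exceeding $d$, so $\sum_{i\geq j}a_ip^i-S_j$ is a non-negative multiple of $p^j$. Summing over $j\geq1$ gives $d\beta(d)-\sum_im_i\ord_p(m_i)$. All the summands vanish exactly when $S_j-S_{j+1}=a_jp^j$ for every $j\geq0$, which is the digital condition.

In a digital partition with $a_j\neq0$, the number of parts of order $j$ is between $1$ and $a_j$, and each of them is at most $a_jp^j$. The remaining assertions follow.
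\end{proof}

\subsection{The Defect}
Define the \emph{defect} of $\phi$ at $y\in\hberk$ to be
$$E(y):=d\beta(d)-\sum_{\phi(x)=y}m_\phi(x)\delta(x)\ .$$
For any $\vw\in T_y$, in the notation of Section~\ref{sect:mult}, equation (\ref{eq:multsum}) gives
\begin{equation}\label{eq:Edecomp}
E(y)=\Big(d\beta(d)-\sum_im_i\ord_p(m_i)\Big)+\sum_im_i\big(\ord_p(m_i)-\delta(x_i)\big)\ .
\end{equation}
By Lemmas~\ref{lem:delta} and~\ref{lem:partition}, the first bracket and each term of the last sum are non-negative, and we obtain:

\begin{lemma}\label{lem:Epositive}
We have $E\geq0$ on $\hberk$. If $E(y)<2$, then the profile of every direction at $y$ is digital.
\end{lemma}

The next lemma shows that the defect can only be small near the tree spanned by the critical values. The slope computation in its proof is a form of the local Riemann--Hurwitz formula of \cite{CTT}.

\begin{lemma}\label{lem:disc}
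The function $E$ is $2d$-Lipschitz on $\hberk$. If $B$ is an open disc with boundary $\xi$ and $\cv(B)<d-\sigma$, then
$$E(y)\geq\min(1,\rho(\xi,y))\qquad\text{for all }y\in B\cap\hberk\ .$$
\end{lemma}

\begin{proof}
By (M1) and Lemma~\ref{lem:delta}(b), $E$ is continuous along segments. Let $y$ have type II or III, and let $\vw\in T_y$ have profile $(m_1,\dots,m_k)$. We compute the slope $\partial_{\vw}E$. By Lemma~\ref{lem:delta}(a) we may change coordinates independently in the source and the target, so we assume that $y=\zeta_{0,r}$, that $\vw$ points towards $0$, and that $\phi(\infty)=\infty$. Then $\Nm\phi'$ has no finite poles, so it is a polynomial, and it has $\cv(B_{\vw}(y)^-)$ zeros in $B_{\vw}(y)^-$.

For $y'=\zeta_{0,t}$ with $t<r$ close to $r$, property (M1) and equation (\ref{eq:norm}) give
$$E(y')=d\beta(d)-d\log_vt+\log_v[\Nm\phi']_{y'}+\sum_{i=1}^km_i\log_v\diam(x_i')\ .$$
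As $y'$ moves at unit speed, $x_i'$ moves at speed $1/m_i$, so each term of the last sum has slope $\pm1$. Hence $E$ is affine near $y$ in the direction $\vw$, and
\begin{equation}\label{eq:slope}
\left|\partial_{\vw}E-d+\cv(B_{\vw}(y)^-)\right|\leq k\ .
\end{equation}
Since $k\leq d$ and $0\leq\cv\leq2d-2$, it follows that $E$ is $2d$-Lipschitz.

For the second claim we may assume, by continuity, that $y$ has type II or III, so that $E$ is piecewise affine on $[\xi,y]$. At a point of $[\xi,y)$ where $E<2$, the direction towards $y$ has a digital profile, so $k\leq\sigma$. The corresponding disc lies in $B$. By (\ref{eq:slope}), the slope of $E$ in this direction is at least $d-\cv(B)-\sigma\geq1$. Since $E(\xi)\geq0$, the claim follows.
\end{proof}

\section{Lower Bound on $L(\phi)$ and its Optimality}\label{sect:proofs}

\subsection{Averaging the Defect}
As in the proof of \cite{Ja} Theorem 1, we integrate (\ref{eq:defdelta}) against the measures $\nu_n$. Averaging over $n$ makes the diameter terms telescope.

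\begin{prop}\label{prop:average}
Every $\phi\in K(z)$ of degree $d\geq2$ satisfies
$$L(\phi)+\beta(d)\ \geq\ \limsup_{M\to\infty}\frac1{dM}\sum_{n=0}^{M-1}\int E\,d\nu_n\ \geq\ 0\ .$$
\end{prop}

\begin{proof}
Let $G=\log_v\diam$. The measures $\nu_n$ have finite support in $\hberk$, and they satisfy $\phi_*\nu_{n+1}=\nu_n$ and $\int\delta\,d\nu_{n+1}=\beta(d)-\frac1d\int E\,d\nu_n$. Thus (\ref{eq:defdelta}) gives
$$\int\log_v[\phi']\,d\nu_{n+1}+\beta(d)=\frac1d\int E\,d\nu_n+\int G\,d\nu_n-\int G\,d\nu_{n+1}\ .$$
Average this over $0\leq n<M$. By (\ref{eq:equi}), the left side tends to $L(\phi)+\beta(d)$. The terms involving $G$ contribute $-\frac1M\int G\,d\nu_M$, which is at least $-\frac1M\int\log_v[z]\,d\nu_M$. The last expression tends to $0$, again by (\ref{eq:equi}).
\end{proof}

\begin{cor}\label{cor:orbit}
Suppose that $L(\phi)+\beta(d)<\epsilon$, and let $n\geq0$. There is a type II point $y$ such that $E<2d^{n+1}\epsilon$ on $\bigcup_{j=0}^n\phi^{-j}(y)$.
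\end{cor}

\begin{proof}
Let $F(y)=\sum_{j=0}^n\int E\,d\big((\phi^j)^*[y]\big)$, so that $\int F\,d\nu_i=\sum_{j=0}^nd^j\int E\,d\nu_{i+j}$. By Proposition~\ref{prop:average}, the upper limit of the averages $\frac1M\sum_{i<M}\int F\,d\nu_i$ is less than $d\epsilon\sum_{j=0}^nd^j\leq2d^{n+1}\epsilon$. So $F(y)<2d^{n+1}\epsilon$ for some $y$ in the support of some $\nu_i$. Since $E\geq0$, this $y$ has the required property.
\end{proof}

\subsection{A Family of Examples}\label{sect:examples}
In this subsection $d\geq p$, so that $\ell\geq1$. Fix an ordered partition $d=m_1+\dots+m_k$ with $k\geq2$ and a rational number $H\geq\ell$. Put
$$e_i=(-1)^{k-i}\ ,\qquad t_0=\ell\ ,\qquad t_i=t_{i-1}+H/m_i\qquad(1\leq i\leq k)\ .$$
The \emph{turning points} $t_1,\dots,t_{k-1}$ cut $\RR$ into $k$ closed intervals, which we call \emph{laps} and number from left to right. Let $f:\RR\to\RR$ be the continuous function with slope $e_im_i$ on the $i$-th lap and with $f(t_{k-1})=0$. It maps each interval $[t_{i-1},t_i]$ onto $[0,H]$. For $s\in\RR$, let $\psi_i(s)$ be the point of the $i$-th lap at which $|f-s|$ is smallest.

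Let $n_i=m_i+m_{i+1}$. Choose $b_i,\lambda\in K$ with $\log_v|b_i|_v=-n_it_i$ and $\log_v|\lambda|_v=f(t_0)-e_1m_1t_0$, and define
\begin{equation}\label{eq:example}
\phi(z)=\lambda z^{e_1m_1}\prod_{i=1}^{k-1}g_i(z)^{e_{i+1}}\ ,\qquad g_i(z)=1+b_iz^{n_i}\ .
\end{equation}
Write $h(x)=\log_v[z]_x$ and $\zeta_t=\zeta_{0,p^t}$. Since $e_im_i+e_{i+1}n_i=e_{i+1}m_{i+1}$, we have $\log_v[\phi]_{\zeta_t}=f(t)$ for all $t$.

\begin{lemma}\label{lem:project}
The map (\ref{eq:example}) has degree $d$, and for $w\in\pberk\setminus\{0,\infty\}$ we have
$$h_*\phi^*[w]=\sum_{i=1}^km_i\,[\psi_i(h(w))]\ .$$
\end{lemma}

\begin{proof}
By continuity it suffices to treat $w\in K^\times$. Let $s=h(w)$. Then $\log_v[\phi-w]_{\zeta_t}=\max(f(t),s)$ whenever $f(t)\neq s$, and hence for all $t$. The number of solutions of $\phi(z)=w$ with $h(z)=t$ is the jump in the slope of this function at $t$, plus the number of poles of $\phi$ with $h(z)=t$. The poles in $K^\times$ consist of $n_i$ points over each local maximum $t_i$ of $f$.

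We therefore find $m_i$ solutions over an interior point of the $i$-th lap at which $f=s$. We find $n_i$ solutions over a local minimum $t_i$ if $s\leq0$, and $n_i$ solutions over a local maximum $t_i$ if $s\geq H$. There are no others. This is the asserted formula, and the total count shows that $\deg\phi=d$.
\end{proof}

Let $\mub=h_*\mu_\phi$, a probability measure on $\RR$. Lemma~\ref{lem:project} gives
\begin{equation}\label{eq:stationary}
\mub=\sum_{i=1}^k\frac{m_i}{d}\,(\psi_i)_*\mub\ .
\end{equation}
It also shows that if a closed set contains $0$ and is mapped into itself by every $\psi_i$, then it carries every $h_*\nu_n$, and hence it carries $\mub$.

\begin{prop}\label{prop:upper}
The map (\ref{eq:example}) satisfies
$$L(\phi)\leq-\frac1d\sum_{i=1}^km_i\ord_p(m_i)+\ell\cdot\mub\big(\RR\setminus[\ell,H-\ell]\big)+\int\dist(s,[0,H])\,d\mub(s)\ .$$
\end{prop}

\begin{proof}
Let $u=\log_v[z\phi'/\phi]=\log_v[\phi']+h-h\circ\phi$. By (\ref{eq:equi}) and the invariance of $\mu_\phi$, we have $L(\phi)=\int u\,d\mu_\phi$.

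We first estimate $u$ at the points $\zeta_t$. For each $i$, logarithmic differentiation gives
$$\frac{z\phi'}{\phi}=e_im_i-\sum_{j<i}\frac{e_{j+1}n_j}{g_j}+\sum_{j\geq i}\frac{e_{j+1}n_jb_jz^{n_j}}{g_j}\ .$$
If $t$ is in the $i$-th lap, then the term indexed by $j$ has norm at most $p^{-n_j|t-t_j|}$ at $\zeta_t$. In particular $u(\zeta_t)\leq0$ for all $t$. Suppose that $t=\psi_i(s)$ with $s\in[\ell,H-\ell]$. On the way from $t_j$ to $t$, the function $f$ varies by at least $\ell$ within the lap adjacent to $t_j$, and there its slope has absolute value at most $n_j$. Hence $n_j|t-t_j|\geq\ell\geq\ord_p(m_i)$, and so
\begin{equation}\label{eq:uaxis}
u(\zeta_{\psi_i(s)})\leq-\ord_p(m_i)\qquad\text{for }s\in[\ell,H-\ell]\ .
\end{equation}

Now let $x$ be any point with $\phi(x)\neq0,\infty$, and put $t=h(x)$. The function $Q=(z\phi'/\phi)\prod_jg_j$ is a polynomial, so $[Q]_x\leq[Q]_{\zeta_t}$. Also $[g_j]_x\leq[g_j]_{\zeta_t}$, with equality unless $t=t_j$. Thus at most one of the numbers $\log_v[g_j]_{\zeta_t}-\log_v[g_j]_x$ is nonzero, and by (\ref{eq:example}) their sum is $|h(\phi(x))-f(t)|$. It follows that
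$$u(x)\leq u(\zeta_t)+|h(\phi(x))-f(t)|\ .$$
Using $\phi^*\mu_\phi=d\cdot\mu_\phi$ and Lemma~\ref{lem:project}, we obtain
$$L(\phi)\leq\sum_{i=1}^k\frac{m_i}{d}\int\Big(u(\zeta_{\psi_i(s)})+|s-f(\psi_i(s))|\Big)\,d\mub(s)\ .$$
The image of each lap contains $[0,H]$, so $|s-f(\psi_i(s))|\leq\dist(s,[0,H])$. To finish, apply (\ref{eq:uaxis}) when $s\in[\ell,H-\ell]$, and the bound $u(\zeta_t)\leq0\leq\ell-\ord_p(m_i)$ otherwise.
\end{proof}

\begin{cor}\label{cor:bernoulli}
Let $d=m_1+\dots+m_k$ be a partition with $\sum1/m_i<1$. There is a map $\phi\in\QQ(z)$ of degree $d$ with $L(\phi)\leq-\frac1d\sum m_i\ord_p(m_i)$. If $k\geq2$, it can be taken to be affine Bernoulli with dilation factors $m_1,\dots,m_k$.
\end{cor}

\begin{proof}
If $k=1$, take $z^d$, for which $\mu_\phi=[\zetaG]$ and $L(\phi)=-\ord_p(d)$.

If $k\geq2$, take $H$ to be a common multiple of the $m_i$, large enough that $t_k=\ell+H\sum1/m_i\leq H-\ell$. We may then choose $\lambda$ and the $b_i$ to be integer powers of $p$. Every $\psi_i$ maps $[0,H]$ into $[\ell,H-\ell]$. Hence $\mub$ is carried by $[0,H]$ and then, by (\ref{eq:stationary}), by $[\ell,H-\ell]$. Both error terms in Proposition~\ref{prop:upper} vanish.

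For $0<s<H$, the map $\phi$ is dominated by a monomial near $\zeta_{\psi_i(s)}$ and sends this point to $\zeta_s$ with multiplicity $m_i$. These points account for all preimages of $\zeta_s$. So $\phi$ is affine Bernoulli on the segment $\{\zeta_s:\ell\leq s\leq H-\ell\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality is contained in Proposition~\ref{prop:average}. If $d<p$, then $\beta(d)=0=L(z^d)$. Suppose that $d\geq p$ and $a_0\neq1$, and consider the digital partition whose parts are the nonzero terms $a_jp^j$. The reciprocals of the parts with $j\geq1$ add up to less than $1/(p-1)$. If $a_0\neq0$, then $a_0\geq2$ and $p\geq3$, so $1/a_0+1/(p-1)\leq1$. In either case $\sum1/m_i<1$, and Corollary~\ref{cor:bernoulli} and Lemma~\ref{lem:partition} give a map with $L(\phi)\leq-\beta(d)$.
\end{proof}

\noindent\emph{Example:} For $p=2$, $(m_1,m_2)=(2,4)$ and $H=16$, the construction gives $2^{-20}z^{-2}+2^{40}z^4$. This is conjugate to the map $2^{10}(z^4+z^{-2})$ mentioned in the introduction.

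\subsection{Degrees Congruent to $1$: the Upper Bound}
In this subsection and the next, $d\equiv1\pmod p$; in particular $d\geq3$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gap}]
In Section~\ref{sect:examples}, let $m_1,\dots,m_{k-1}$ be the nonzero terms $a_jp^j$ with $j\geq1$, let $m_k=1$, and let $H=N^2\ell$. This partition is digital. Put $c=t_{k-1}=(N+1)\ell$, so that $H-\ell=(N-1)c$.

We have $\psi_k(s)=c+\max(s,0)$, and $\psi_i\leq c$ for $i<k$. By (\ref{eq:stationary}), $\mub(s>(j+1)c)=\frac1d\,\mub(s>jc)$ for all integers $j\geq0$, and hence $\mub(s>jc)\leq d^{-j}$. With $n=\lfloor N\rfloor-1$ we have $0\leq nc\leq H-\ell$, so
\begin{equation}\label{eq:righttail}
\mub(s>H-\ell)\leq d^{-n}\ ,\qquad\int\max(s-H,0)\,d\mub\leq c\sum_{j\geq n}d^{-j}\leq\tfrac32\,c\,d^{-n}\ .
\end{equation}

We claim that $\mub(s<\ell)$ and $\int\max(-s,0)\,d\mub$ satisfy the same two bounds. Note that $\psi_i>\ell$ for $i\geq2$. If $e_1=1$, then every $\psi_i$ maps $[0,\infty)$ into $[\ell,\infty)$, so both quantities vanish. If $e_1=-1$, then $\psi_1(s)\geq\ell-\max(s-H,0)$ for all $s$, and the claim follows from (\ref{eq:stationary}) and (\ref{eq:righttail}).

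Since $N\leq d-1$ and $\ell\leq d/2$, Proposition~\ref{prop:upper} now gives
$$L(\phi)+\beta(d)\leq(2\ell+3c)\,d^{-n}=(3N+5)\,\ell\,d^{-n}\leq d^{3-n}\leq d^{5-N}\ .$$

This also proves the bound $24/d$ when $N\geq6$. If $N<6$, then the smallest nonzero term $q=a_jp^j$ with $j\geq1$ satisfies $q<2N<12$. Merge the parts $q$ and $1$ of the above partition into one part $q+1$. The reciprocals of the new parts add up to less than $1/N<1$, so Corollary~\ref{cor:bernoulli} gives $\Lmin(d)+\beta(d)\leq q\ord_p(q)/d\leq24/d$.
\end{proof}

\subsection{Degrees Congruent to $1$: the Lower Bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:gap}]
Suppose that $\phi$ has degree $d$ and that $L(\phi)+\beta(d)<d^{-N-20}$. If $\phi$ had potential good reduction with $\mu_\phi=[\zeta]$, then Lemma~\ref{lem:delta}(c) would give $L(\phi)=-\delta(\zeta)=0$. This is impossible because $\beta(d)\geq p/d$. So $\mu_\phi$ has no atom, and no nonempty finite subset of $\hberk$ contains its own preimage.

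Set
$$r=\lceil N\rceil+1\ ,\qquad n=r+3\ ,\qquad\theta=d^{-11}\ ,\qquad\eta=d^2\theta\ ,\qquad\tau=2d\eta=2d^{-8}\ .$$
For a point $y$, write $X_j=\bigcup_{i=0}^j\phi^{-i}(y)$. Since $2d^{n+3}d^{-N-20}<\theta$, Corollary~\ref{cor:orbit} provides a type II point $y$ with $E<\theta$ on $X_{n+2}$. Call a direction at a point $\xi\in\hberk$ \emph{long} if it leads to a point of $X_n$ at distance at least $\eta$ from $\xi$.

\medskip
\noindent\emph{Step 1: no point has three long directions.}
Suppose that $\xi$ has three. The set $S=\{\xi\}\cup\phi^{-1}(\xi)\cup\phi^{-2}(\xi)$ has at least three points, since otherwise $\{\xi\}$ or $\{\xi\}\cup\phi^{-1}(\xi)$ would contain its own preimage. Apply (M2) at most twice. At each point of $S$ we obtain three distinct directions, each leading to a point of $X_{n+2}$ at distance at least $\eta/d^2=\theta$. By Lemma~\ref{lem:disc}, each of the corresponding open discs $B$ has
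$$\cv(B)\geq d-\sigma=\sum_{j\geq1}a_j(p^j-1)\geq\frac{d-1}{2}\ .$$
Choose three points of $S$, and keep only those of their discs that do not meet the convex hull of the three points. At least $2+1+2$ discs remain if the hull is a segment, and at least $2+2+2$ remain otherwise. They are pairwise disjoint, so $\frac52(d-1)\leq2d-2$, which is false.

\medskip
\noindent\emph{Step 2: reduction to a segment.}
Let $I$ be a longest segment with endpoints in $X_n$, and identify it isometrically with an interval of $\RR$. Every $x\in X_n$ is at distance less than $\eta$ from $I$. Indeed, let $\xi$ be the point of $I$ nearest to $x$. By maximality, both endpoints of $I$ are at distance at least $\rho(\xi,x)$ from $\xi$, so $\rho(\xi,x)\geq\eta$ would contradict Step 1. It follows that \emph{every point with two long directions lies on $I$}, because at a point outside $I$ one of the two would lead away from $I$.

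Let $[y_-,y_+]$ be a longest segment with endpoints in $X_{n-1}$. By the same argument, every point of $X_{n-1}$ is within $\eta$ of it. Since $E(y)<1$, the directions at $y$ have digital profiles. By (\ref{eq:Edecomp}) and Lemma~\ref{lem:partition}, there are $x_*,x^*\in\phi^{-1}(y)$ with
$$\delta(x_*)=0\ ,\qquad\delta(x^*)\geq\tfrac12\ .$$
Lemma~\ref{lem:delta}(b) then gives $\rho(y_-,y_+)\geq\frac1{8d}>2d\eta$.

Let $J$ be the closed segment obtained by shortening $[y_-,y_+]$ by $d\eta$ at each end, and let $\pi$ be the retraction onto $J$. Every point of $J$ has two long directions, so $J\subseteq I$. Moreover $\rho(x,\pi(x))\leq\tau$ for all $x\in X_{n-1}$.

\medskip
\noindent\emph{Step 3: inverse branches over $J$.}
Let $x\in\phi^{-1}(J)$. By (M2), every direction at $x$ that lies over the direction from $\phi(x)$ to $y_-$ or to $y_+$ is long. There is at least one over each of these two directions, so by Step 1 there is exactly one over each. Thus $x\in I$, and by (\ref{eq:multsum}) both directions have multiplicity $m_\phi(x)$.

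By (M1), the map $\phi^{-1}(J)\to J$ is therefore a covering with locally constant dilation. Hence $\phi^{-1}(J)$ is a disjoint union of intervals $J_0,\dots,J_k\subseteq I$, and the inverse branches $\psi_i:J\to J_i$ are affine bijections with slopes $\pm1/m_i$, where $\sum m_i=d$.

At an endpoint of $J$ we have $E<\theta+2d\cdot d\eta<2$ by Lemma~\ref{lem:disc}, so the partition $(m_i)$ is digital. By Lemma~\ref{lem:partition}, we can number the branches so that
$$m_0=1\ ,\qquad\sum_{i=1}^k\frac1{m_i}\geq\frac1N\ .$$
Then $\delta=0$ on $J_0$, and $\psi_0$ extends to an isometry of $\RR$.

Let $x\in X_j$ with $j\leq n-2$. Lifting $[\pi(x),x]$ by (M2) gives a point $x'\in X_{j+1}$ within $\tau$ of $\psi_i(\pi(x))$. Since $\rho(x',\pi(x'))\leq\tau$, we conclude:
\begin{equation}\label{eq:approx}
\text{if }t\in\pi(X_j)\text{ and }j\leq n-2\text{, then each }\psi_i(t)\text{ is within }2\tau\text{ of }\pi(X_{j+1})\ .
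\end{equation}

\medskip
\noindent\emph{Step 4: the branch of degree $1$.}
Let $s_0=\pi(x^*)$. Using (\ref{eq:approx}), choose $s_j\in\pi(X_{j+1})$ for $1\leq j\leq r$ with $|s_j-\psi_0(s_{j-1})|\leq2\tau$. We have $\delta(s_0)\geq\frac12-4d\tau$ and $\delta(\psi_0(s_1))=0$, so $|\psi_0(s_1)-s_0|\geq\frac1{8d}-\tau$. Hence
$$|\psi_0^2(s_0)-s_0|\geq\frac1{8d}-3\tau>\frac1{10d}\ .$$
In particular $\psi_0$ is not a reflection. Orienting $\RR$ suitably, we have $\psi_0(t)=t+c$ with
\begin{equation}\label{eq:clower}
c>\frac1{20d}>2\tau\ ,
\end{equation}
and therefore $s_r-s_0\geq r(c-2\tau)$.

Write $J=[\alpha,\omega]$, so that $J_0=[\alpha+c,\omega+c]$. The intervals $\psi_i([s_0,s_r])$ with $1\leq i\leq k$ are disjoint from each other and from $J_0$. Since $r+1=n-2$, statement (\ref{eq:approx}) places their endpoints in $[\alpha-2\tau,\omega+2\tau]$. As $c>2\tau$, they all lie in $[\alpha-2\tau,\alpha+c]$. Comparing lengths gives
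$$\frac rN\,(c-2\tau)\leq c+2\tau\ .$$
Since $r\geq N+1$ and $N\leq d-1$, this forces $c\leq2\tau(2N+1)\leq8d^{-7}$. For $d\geq3$ this contradicts (\ref{eq:clower}).
\end{proof}

\subsection{Extremal Maps}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Since $d\geq p$ we have $L(\phi)=-\beta(d)<0$, so $\mu_\phi(\hberk)=1$ by (R1). The function $G=\log_v\diam$ is then finite almost everywhere, and $G\circ\phi-G=\log_v[\phi']+\delta$ is integrable because $\delta$ is bounded. Its integral is $0$. Indeed, this holds by invariance for the truncations $G_M=\max(-M,\min(G,M))$, and $|G_M\circ\phi-G_M|\leq|G\circ\phi-G|$, so dominated convergence applies. Hence
$$L(\phi)=-\int\delta\,d\mu_\phi=-\beta(d)+\frac1d\int E\,d\mu_\phi\ ,$$
and so $E=0$ almost everywhere.

A point outside the convex hull of the critical values lies in an open disc $B$ with $\cv(B)=0<d-\sigma$, so it has positive defect by Lemma~\ref{lem:disc}. Thus $\mu_\phi$ is carried by this hull. The part of the hull in $\hberk$ is a countable union of segments, so one of these segments has positive mass.

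If $\mu_\phi$ has an atom, then $\phi$ has potential good reduction, say with $\mu_\phi=[\zeta]$, and $\beta(d)=\delta(\zeta)\leq\ord_p(d)$. By Lemma~\ref{lem:partition} the partition with the single part $d$ is digital, which means that $d=a_\ell p^\ell$.

If $\mu_\phi$ has no atom, then by (R2) the map $\phi$ is affine Bernoulli on some segment $I$. This segment carries $\mu_\phi$, so $E$ vanishes at some interior point of $I$. The profile of a direction along $I$ at that point is the list of dilation factors, and it is digital by Lemma~\ref{lem:Epositive}.

The converse follows from Corollary~\ref{cor:bernoulli}, Lemma~\ref{lem:partition} and Theorem~\ref{thm:main}.
\end{proof}

\end{document}
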